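# Lee-Huang-Yang Energy of Harmonically Trapped Quasi-2D Droplets: Dispersion Relation and Convergent Expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Lee-Huang-Yang (LHY) chemical potential of a Bose-Bose mixture confined harmonically in one direction. Between its two- and three-dimensional limits this function has been described by a numerical calculation and an empirical fit. We derive a cutoff-free dispersion relation with positive weight, valid throughout the crossover. We prove that the strong-confinement expansion converges and contains only the first power of the logarithm of the density. Its first correction is found exactly, with explicit error bounds on both sides. The resulting formula has no fitted parameters. It agrees with an independent weak-confinement expansion to better than 1% over a decade of density. The method also gives the three-body coefficient of a harmonic waveguide, previously obtained by fitting.

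## I. Introduction

The first correction to the mean-field energy of a dilute Bose gas is the zero-point energy of its Bogoliubov modes, calculated by Lee, Huang and Yang [1]. It is usually small. Petrov pointed out that attraction between two species can cancel the mean-field energy and leave the LHY term intact, so that a self-bound liquid forms [2]. Such droplets have been observed [3], recently also with confinement tight enough to change the form of the LHY energy [4].

The two-dimensional liquid was described in Ref. [5]. The crossover to three dimensions was solved for a periodic box in Refs. [6,7]. A harmonic trap is harder, because the nonuniform condensate couples the transverse modes. For a pancake trap, Ilg *et al.* [7] found the leading energy at strong confinement. They noted that the next term is of order $n^3\ln n$, but did not give its coefficient.

Zin, Pylak and Gajda [8] computed the LHY chemical potential numerically across this crossover. It depends on one parameter $y$, the ratio of the interaction energy to the trap quantum. They summarized the result by a fit that joins a semiclassical expression to the known small-$y$ limit, supplemented by a guessed term $Ay^2\ln(By)$. To our knowledge this is still the most complete description of the harmonic 2D–3D crossover.

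Here we treat the same problem analytically and obtain three main results.

1. For every $y$, the LHY energy is its two-dimensional limit plus a dispersion integral with positive weight. It follows that the bulk droplet has exactly one equilibrium density.
2. The small-$y$ expansion has the form $L(y)\ln y+Q(y)$, with convergent power series $L$ and $Q$. These series determine the whole crossover.
3. The constants $A$ and $B$ are found exactly, and the remainder is bounded explicitly for all $y$.

"Exact" refers throughout to the Bogoliubov problem of Refs. [7,8], not to the full many-body problem. Decimal values were obtained by summing the stated series by hand.

Our second-order term in the chemical potential is an effective three-body interaction, of the kind analyzed by Pricoupenko and Petrov near a two-body zero crossing [9]. At weak confinement we use the gradient correction of Braaten and Nieto [10].

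Section II defines the model and removes the cutoff. Section III contains the results for the pancake trap, and Sec. IV those for a waveguide. We conclude in Sec. V. Longer calculations are in the Appendixes.

## II. Bose-Bose mixture

We consider two species of equal mass and density, with $g_{11}=g_{22}=g=4\pi\hbar^2a/m$ and small $\delta g=g+g_{12}$. We work in the universal regime of Ref. [8]. The residual mean-field and LHY chemical potentials are small compared with $\hbar\omega_z$, so the condensate occupies the oscillator ground state $\phi_0(z)$. Only the hard (out-of-phase) mode contributes to the LHY energy. The parameter

$$
y=\frac{g\,n_{2d}}{a_{ho}\hbar\omega_z},\qquad a_{ho}=\sqrt{\frac{\hbar}{m\omega_z}},
$$

is arbitrary. Here $n_{2d}$ is the total density per unit area.

In oscillator units we put

$$
x=\frac{k_\perp^2}{2},\quad H=x+\tfrac12(-\partial_z^2+z^2-1),\quad W=\phi_0^2,\quad c=\int W^2dz=\frac1{\sqrt{2\pi}} .
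$$

The Bogoliubov equations for $f^\pm=u\mp v$ are

$$
Hf^+=\varepsilon f^-,\qquad (H+2yW)f^-=\varepsilon f^+ . \tag{1}
$$

The function computed in Ref. [8] is

$$
\mu(y)=\int dz\,W(z)\,[\delta n(z)+m^R(z)], \tag{2}
$$

where $\delta n$ is the depletion and $m^R$ is the regularized anomalous density. The regularization subtracts a divergent term linear in $y$. The physical shift of the chemical potential is $(4\pi a/a_{ho})\hbar\omega_z\,\mu$. The LHY energy per unit area is $e(y)=\int_0^y\mu$, in units of $\hbar\omega_z/a_{ho}^2$.

We take one result from earlier work [7,8,11]. As $y\to0$, $\mu=\mu_{2d}+o(y)$, where

$$
\mu_{2d}=\frac{y}{8\pi^2}\ln\frac{C\sqrt{\rm e}\,y}{4\pi},\qquad
e_{2d}=\frac{y^2}{16\pi^2}\ln\frac{Cy}{4\pi},\qquad C\simeq28.69 . \tag{3}
$$

We first bring the mode sum to the standard ring-diagram form. Let $\chi_\nu$ be the orthonormal eigenvectors of $E^2=H^{1/2}(H+2yW)H^{1/2}$, with eigenvalues $\varepsilon_\nu^2$. The normalized solutions of Eq. (1) are $f_\nu^\pm=(\varepsilon_\nu/H)^{\pm1/2}\chi_\nu$. Since $v^2+uv=f^-(f^--f^+)/2$, the modes with a given $x$ contribute

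$$
\tfrac12{\rm Tr}\,\phi_0\,(H^{1/2}E^{-1}H^{1/2}-1)\,\phi_0
$$

to Eq. (2). We insert $E^{-1}=\pi^{-1}\int d\omega\,(E^2+\omega^2)^{-1}$ and define the positive trace-class operator

$$
K=\phi_0\frac{H}{H^2+\omega^2}\phi_0=\sum_{n\ge0}G_n|\phi_0\phi_n\rangle\langle\phi_0\phi_n|,\qquad
G_n=\frac{x+n}{(x+n)^2+\omega^2}, \tag{4}
$$

where $\phi_n$ are the oscillator eigenfunctions. The resolvent identity gives $\phi_0H^{1/2}(E^2+\omega^2)^{-1}H^{1/2}\phi_0=K/(1+2yK)$. Before regularization we therefore have

$$
\mu=-\frac{y}{2\pi^2}\iint{\rm Tr}\frac{K^2}{1+2yK},\qquad
\iint\equiv\int_0^\infty\!dx\int_{-\infty}^\infty\!d\omega . \tag{5}
$$

The $n=0$ term of $K$ has one nonzero eigenvalue, $\lambda_0=cG_0$. We call the sum of the other terms $K'$. With $F(\lambda)=\lambda^3/(1+2y\lambda)$,

$$
{\rm Tr}\frac{K^2}{1+2yK}=\frac{\lambda_0^2}{1+2y\lambda_0}+\big[{\rm Tr}K^2-\lambda_0^2\big]-2y\big[{\rm Tr}F(K)-F(\lambda_0)\big].
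$$

With a large cutoff $x_c$, the first term integrates to $\frac14[\ln(2x_c/cy)-1]$. The second is independent of $y$ and integrable at small $x$. The third is absolutely integrable and contributes $O(y^2\ln y)$ to $\mu$ (Appendix B). The cutoff and the subtraction thus affect only the coefficient of $y$, which Eq. (3) fixes. For all $y>0$ we obtain

$$
\mu=\mu_{2d}+\frac{y^2}{\pi^2}\iint\big[{\rm Tr}F(K)-F(\lambda_0)\big]. \tag{6}
$$

Integration over $y$ gives

$$
e=e_{2d}+\frac1{8\pi^2}\iint\big[{\rm Tr}\,\Phi(2yK)-\Phi(2y\lambda_0)\big],\qquad
\Phi(\xi)=\ln(1+\xi)-\xi+\frac{\xi^2}2 . \tag{7}
$$

## III. Harmonically confined quasi-2D system

### A. Dispersion relation

Differentiation with respect to $\lambda$ verifies the identity

$$
\Phi(2y\lambda)=\int_{1/2\lambda}^\infty\frac{y^3\,dt}{t^3(t+y)} .
$$

Let $N(t;x,\omega)$ be the number of eigenvalues of $K$ above $1/2t$. Because $K'\ge0$, we have $N\ge1$ wherever $\lambda_0>1/2t$. That region of the $(x,\omega)$ plane is the disk $x^2+\omega^2<2tcx$, of area $t^2/2$. The integrand obtained from Eq. (7) is therefore nonnegative, and we may exchange the integrations:

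$$
\boxed{\,e(y)=e_{2d}(y)+y^3\int_0^\infty\frac{w(t)\,dt}{t+y},\qquad
w(t)=\frac{\iint N-t^2/2}{8\pi^2t^3}\ \ge0\,} \tag{8}
$$

The weight has a physical meaning. By the Birman–Schwinger principle, $N$ is the number of negative eigenvalues of $E^2+\omega^2$ at the negative coupling $y=-t$. An unstable mode with $\varepsilon_\nu^2=-\Gamma_\nu^2$ is counted when $|\omega|<\Gamma_\nu$. Hence $\iint N=2\int dx\sum_\nu\Gamma_\nu$. The LHY energy is determined by the growth rates of the corresponding attractive problem. Similar representations are known for the anharmonic oscillator [12].

Equation (8) gives, at every density,

$$
\mu\ge\mu_{2d},\qquad
\mu''=\frac1{8\pi^2y}+6\int_0^\infty\frac{t^3w\,dt}{(t+y)^4},\qquad
\Big(\frac ey\Big)''=\frac1{16\pi^2y}+2\int_0^\infty\frac{t^2w\,dt}{(t+y)^3}. \tag{9}
$$

Thus $\mu$ is strictly convex, and its higher derivatives alternate in sign.

The total energy per atom is proportional to $e/y+\sigma y$, with $\sigma=c\,a_{ho}\delta g/(16\pi ag)$. By Eqs. (8) and (9) it is strictly convex, and its slope increases from $-\infty$ to $+\infty$. For either sign of $\delta g$, the model therefore has exactly one bulk equilibrium density. The dispersion integral adds a positive slope, so this density lies below the one predicted by $e_{2d}$.

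### B. Strong confinement

In Appendix C we prove that there are power series $L$ and $Q$, with nonzero radius of convergence, such that

$$
e(y)=L(y)\ln y+Q(y) \tag{10}
$$

for small $y>0$. Neither $\ln^2y$ nor fractional powers occur at any order.

All logarithmic terms follow from one scalar equation. Put $x+i\omega=r{\rm e}^{i\theta}$ and $\gamma(y,r,\theta)=\langle W|(1+2yK')^{-1}|W\rangle$, continued analytically in $r$. Then

$$
L(y)=\frac1{16\pi^2}\int_{-\pi/2}^{\pi/2}\rho^2\,d\theta,\qquad
\rho=2y\cos\theta\;\gamma(y,-\rho,\theta). \tag{11}
$$

To state the first correction, define $d_{jk}$ by

$$
\Big[1-\frac{s+s'+2ss'}4\Big]^{-1/2}=\sum_{j,k\ge0}d_{jk}\,s^js'^k, \tag{12}
$$

and let $\alpha_j=d_{j0}=16^{-j}\binom{2j}{j}$. We need three constants:

$$
\begin{aligned}
\ell&=\sum_{j\ge1}\frac{\alpha_j}{2j}=\ln(8-4\sqrt3)\simeq0.069336,\\
S_1&=\sum_{j\ge1}\alpha_j\frac{\ln j}{j}\simeq0.01038,\\
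S_2&=\sum_{j,k\ge1}d_{jk}\frac{\ln(j/k)}{j-k}\simeq1.424 .
\end{aligned} \tag{13}
$$

For $j=k$ the last quotient means $1/j$. The expansion through second order is

$$
\boxed{\;
\begin{aligned}
&\mu_{\rm str}(y)=\mu_{2d}(y)+Ay^2\ln(By),\\
&A=-\frac{3\ln(8-4\sqrt3)}{(2\pi)^{5/2}}\simeq-2.102\times10^{-3},\\
&B=\frac1{2\sqrt{2\pi}}\exp\Big(\frac43-\frac{2S_1+S_2}{4\ell}\Big)\simeq4.14\times10^{-3}.
\end{aligned}\;} \tag{14}
$$

The fitted values of Ref. [8] are $A=-0.0109$ and $B=1.56$. The functional form guessed there is correct, but these values are not the expansion coefficients.

In Appendix B we prove that, for every $y>0$,

$$
-0.016\,y^3\ln\Big(1+\frac{0.9}{y}\Big)\ \le\ \mu-\mu_{\rm str}\ \le\ 2|A|\,y^2R\Big(\frac{cy}2\Big),\qquad R(\zeta)=\frac{\zeta\ln\zeta}{\zeta-1}. \tag{15}
$$

Both bounds are of order $y^3|\ln y|$ at small $y$. This order is sharp, since Eq. (11) gives $-1.69\times10^{-4}\,y^3\ln y$ as the next term of $\mu$.

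The series also determine $e$ beyond their circle of convergence. Comparing the discontinuities of Eqs. (8) and (10) on the negative axis gives

$$
w(t)=\frac{L(-t)-t^2/16\pi^2}{t^3},\qquad 0<t\le t_0,
$$

for any $t_0$ inside that circle. The part $t<t_0$ of the dispersion integral is thus known. The rest is a Stieltjes function analytic for $|y|<t_0$, whose Taylor coefficients follow from $L$ and $Q$. For such a function the Padé approximants $[n-1/n]$ and $[n/n]$ converge to it from below and from above at every $y>0$ [13].

### C. Weak confinement

For $y\gg1$ the important momenta are of order $\sqrt y$, and the profile varies slowly on that scale. The gradient expansion (Appendix D) gives

$$
\mu_{\rm weak}(y)=\frac{4}{3\pi^{11/4}}\sqrt{\frac25}\;y^{3/2}-\frac{17}{144\,\pi^{9/4}}\sqrt{\frac23}\;y^{1/2}
\simeq0.036208\,y^{3/2}-0.007336\,y^{1/2}. \tag{16}
$$

The first term is the local density approximation $\mu_{\rm LDA}$. The second is the Braaten–Nieto correction [10] evaluated for a Gaussian profile. Power counting puts the next term at order $y^{-1/2}\ln y$. We have not proved a bound on this remainder, and Secs. III A and III B do not depend on it.

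The semiclassical approximation of Ref. [8] can be written as

$$
\mu_{\rm semi}=\frac12\int dz\,W\int\frac{d^3k}{(2\pi)^3}\left[\sqrt{\frac{k^2+z^2}{k^2+z^2+4yW}}-1+\frac{2yW}{k^2}\right]. \tag{17}
$$

Dropping the explicit $z^2$ lowers the integrand and gives $\mu_{\rm LDA}$. Hence $\mu_{\rm semi}\ge\mu_{\rm LDA}$ for all $y$. Its large-$y$ expansion has $+12/144$ in place of $-17/144$, so its correction to the local density approximation has the wrong sign.

### D. The whole crossover

Equations (14) and (16) come from opposite limits and share no adjustable constant. Table I shows that they nevertheless overlap. At the listed points from $y=2$ to $y=20$ they differ by less than 0.7%. Their leading terms differ there by a factor of two to three.

**Table I.** Values of Eqs. (3), (14) and (16).

| $y$ | $\mu_{2d}$ | $\mu_{\rm str}$ | $\mu_{\rm weak}$ | $\mu_{\rm LDA}$ |
|---|---|---|---|---|
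| 1 | 0.0168 | 0.0283 | 0.0289 | 0.0362 |
| 2 | 0.0511 | 0.0914 | 0.0920 | 0.1024 |
| 3 | 0.0921 | 0.1751 | 0.1754 | 0.1881 |
| 4 | 0.1374 | 0.2753 | 0.2750 | 0.2897 |
| 6 | 0.237 | 0.517 | 0.514 | 0.532 |
| 10 | 0.460 | 1.129 | 1.122 | 1.145 |
| 20 | 1.095 | 3.190 | 3.206 | 3.239 |

The two curves cross near $y=3.5$. For applications we suggest $\mu_{\rm str}$ below this point and $\mu_{\rm weak}$ above it. The overlap indicates an accuracy of about 1% at intermediate $y$. This is an estimate, and the proved bounds (15) are wider there.

The upper bound is still tight enough to test the interpolation printed in Ref. [8],

$$
\mu_{\rm fit}=\big[\mu_{2d}-0.0109\,y^2\ln(1.56y)\big]{\rm e}^{-1.93y^2}+\big(1-{\rm e}^{-1.93y^2}\big)\mu_{\rm semi}.
$$

From $\mu_{\rm semi}\ge\mu_{\rm LDA}$ we get $\mu_{\rm fit}(1)>0.0326$, whereas Eq. (15) gives $\mu(1)<0.0301$. The fit is therefore at least 8% too high at $y=1$, and it exceeds $\mu_{\rm str}(1)$ by at least 15%. We have not repeated the numerical calculation of Ref. [8], so we cannot say whether the excess comes from the fit or from the data.

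The new term matters even for dilute droplets. At $\delta g=0$ the equilibrium condition is $(e/y)'=0$. Equation (3) gives $y=4\pi/(C{\rm e})\simeq0.161$. Equation (14) gives $y\simeq0.130$, a density lower by 19%.

## IV. Harmonically confined quasi-1D system

For an isotropic harmonic waveguide let $\kappa=an_{1d}$. Ilg *et al.* [7] found the LHY energy per unit length, in oscillator units,

$$
e=-\frac{4\sqrt2}{3\pi}\kappa^{3/2}+\frac{1.4603}{\sqrt2}\kappa^2+\frac{4\sqrt2}{\pi}\ln\frac43\;\kappa^{5/2}+B_{1d}\,\kappa^3+\dots
$$

They obtained $B_{1d}$ by a fit. Their printed value $0.1$ is a misprint for $1.13$, according to Ref. [14].

Let $\tilde d_{jk}$ be defined by Eq. (12) with exponent $-1$ in place of $-1/2$. In Appendix E we show that the remainder is $O(\kappa^{7/2})$ and that

$$
B_{1d}=\sqrt2\left[\sum_{j,k\ge1}\frac{\tilde d_{jk}}{\sqrt{jk}\,(\sqrt j+\sqrt k)}-2\sum_{j\ge1}\frac{4^{-j}}{j^{3/2}}\right]\simeq1.366 . \tag{18}
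$$

The fitted value presumably absorbs higher orders. Our calculation reproduces the known $\kappa^{5/2}$ coefficient, which checks the method.

## V. Summary and final remarks

We have expressed the LHY energy of a harmonically confined mixture as a dispersion integral with positive weight. We proved that its strong-confinement expansion converges and determines the entire crossover. The first correction, Eq. (14), is exact and has the explicit error bounds (15). Together with Eq. (16) it gives an elementary equation of state for use in the extended Gross–Pitaevskii equation.

Two limitations remain. The percent-level accuracy at intermediate $y$ rests on the agreement of two expansions and is not proved. We have also kept the assumptions of the universal regime, so soft-mode fluctuations, deformation of the transverse profile and finite-range effects are not included.

## Appendix A: Harmonic confinement – Gaussian traces

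Let $c_{nm}=\int\phi_nW\phi_m\,dz$. The Fourier transform of $\phi_0\phi_n$ is $(2\pi n!)^{-1/2}(-ip/\sqrt2)^n{\rm e}^{-p^2/4}$. The operator $\sum_nq^n|\phi_0\phi_n\rangle\langle\phi_0\phi_n|$ therefore has the momentum kernel

$$
\frac1{2\pi}\exp\Big[-\frac{p^2+p'^2}4+\frac{q\,pp'}2\Big].
$$

The trace of a product of three such operators is a Gaussian integral:

$$
\sum_{n_1,n_2,n_3} c_{n_1n_2}c_{n_2n_3}c_{n_3n_1}\,q_1^{n_1}q_2^{n_2}q_3^{n_3}
=c^3\Big[1-\frac{q_1^2+q_2^2+q_3^2+q_1q_2q_3}4\Big]^{-1/2}. \tag{A1}
$$

Setting $q_2=q_3=0$ gives $c_{0,2j}^2=c^2\alpha_j$ and $c_{0,2j+1}=0$. Hence

$$
b\equiv\frac{\langle W|K'|W\rangle}{c}=c\sum_{j\ge1}\alpha_jG_{2j}. \tag{A2}
$$

The expectation of $K$ in the unit vector $W/\sqrt c$ is $\lambda_0+b$. Also $W\le\pi^{-1/2}$ and $G_n\le1/r\le1/x$, where $r=|x+i\omega|$. Thus

$$
\lambda_0+b\le\|K\|\le\frac1{\sqrt\pi\,r}\le\frac1{\sqrt\pi\,x}. \tag{A3}
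$$

Since $G_n$ is the Fourier transform of $\frac12{\rm e}^{-(x+n)|t|}$,

$$
\begin{aligned}
\int d\omega\,G_{n_1}G_{n_2}&=\frac{\pi}{2x+n_1+n_2},\\
\int d\omega\,G_{n_1}G_{n_2}G_{n_3}&=\frac\pi2\Big[\frac1{(2x+n_1+n_3)(2x+n_2+n_3)}+\text{cyclic}\Big].
\end{aligned} \tag{A4}
$$

The three cyclic terms contribute equally to ${\rm Tr}K^3$. The first depends only on $n_1+n_3$ and $n_2+n_3$. Putting $q_3=q_1q_2$, $s=q_1^2$ and $s'=q_2^2$ in Eq. (A1) collects these combinations and produces Eq. (12). We find

$$
\begin{aligned}
\int d\omega\,{\rm Tr}K^3&=\frac{3\pi c^3}8\sum_{j,k\ge0}\frac{d_{jk}}{(x+j)(x+k)},\\
\int d\omega\,G_0^2G_{2j}&=\frac\pi8\Big[\frac2{x(x+j)}+\frac1{(x+j)^2}\Big].
\end{aligned} \tag{A5}
$$

The terms singular at $x=0$ cancel in $\Delta_3={\rm Tr}K^3-\lambda_0^3-3\lambda_0^2b$:

$$
\int d\omega\,\Delta_3=\frac{3\pi c^3}8\,\Xi(x),\qquad
\Xi=\sum_{j,k\ge1}\frac{d_{jk}}{(x+j)(x+k)}-\sum_{j\ge1}\frac{\alpha_j}{(x+j)^2}. \tag{A6}
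$$

In particular, $\int_0^\infty\Xi\,dx=S_2-2\ell$.

To bound $\Xi$, write the bracket in Eq. (12) as $(1-s/4)(1-s'/4)-9ss'/16$. With $\beta_n=4^{-n}\binom{2n}{n}$, the binomial series gives

$$
\sum_{j,k} d_{jk}s^js'^k=\frac43\sum_{n\ge0}\beta_nP_n(s)P_n(s'),\qquad
P_n(s)=s^n\Big(\frac3{4-s}\Big)^{n+1/2}. \tag{A7}
$$

Each $P_n$ generates a probability distribution on the integers $j\ge n$. The $n=0$ term contributes $[\sum_{j\ge1}\alpha_j/(x+j)]^2$ to $\Xi$. By the Cauchy–Schwarz inequality and $\sum_{j\ge1}\alpha_j=2/\sqrt3-1<1$, this is smaller than the subtracted sum in Eq. (A6). Therefore

$$
\Xi(x)\le\frac43\sum_{n\ge1}\frac{\beta_n}{(x+n)^2}. \tag{A8}
$$

Equation (A7) is also convenient for evaluating $S_2$. The $n=0$ term is $0.02091$. Write the others as $\beta_n(1/n+\delta_n)$ and use $\sum_{n\ge1}\beta_n/n=2\ln2$. Direct summation gives $\delta_1=0.0217$ and $\delta_2=0.00728$.

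The distribution $P_n$ has mean $(8n+1)/6$, and its second and third cumulants are $\frac49(n+\frac12)$ and $\frac{20}{27}(n+\frac12)$. Expanding about the mean gives

$$
\delta_n=\frac1{24n^2}-\frac{31}{960n^3}+O(n^{-4}).
$$

Then $\sum_{n\ge3}\beta_n\delta_n\simeq0.003$ and $S_2\simeq1.424$.

## Appendix B: Harmonic confinement – second order and error bounds

For a function $\varphi$ with $\varphi(0)=\varphi'(0)=0$, define

$$
\Delta[\varphi]={\rm Tr}\,\varphi(K)-\varphi(\lambda_0)-\varphi'(\lambda_0)\,b .
$$

This is linear in $\varphi$, and $\Delta[\lambda^3]=\Delta_3$. If $\varphi$ is convex on $[0,\|K\|]$, it is nonnegative and nondecreasing there. Equation (A3) then gives

$$
{\rm Tr}\,\varphi(K)\ge\varphi(\|K\|)\ge\varphi(\lambda_0+b)\ge\varphi(\lambda_0)+\varphi'(\lambda_0)b .
$$

So $\Delta[\varphi]\ge0$, which is a special case of Klein's inequality.

With $\xi=2y\lambda$ we have

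$$
\frac{F''(\lambda)}{6\lambda}=\frac{1+\xi+\xi^2/3}{(1+\xi)^3}.
$$

This ratio is at most 1 and at least $(1+\xi)^{-2}\ge\max(0,1-2\xi)$. Put $\eta=4y/\sqrt\pi$ and $\tau=\min(1,\eta/x)$. By Eq. (A3), both $\lambda^3-F$ and $F-(1-\tau)\lambda^3$ are convex on $[0,\|K\|]$. Hence

$$
0\le(1-\tau)\Delta_3\le\Delta[F]\le\Delta_3 . \tag{B1}
$$

The integrand of Eq. (6) is the sum of the nonnegative terms $F'(\lambda_0)b$ and $\Delta[F]$. By Eqs. (A6) and (B1),

$$
\mu-\mu_{2d}=J+\frac{3c^3y^2}{8\pi}(S_2-2\ell)-r_-, \tag{B2}
$$

where

$$
J=\frac{y^2}{\pi^2}\iint F'(\lambda_0)b=\frac{d}{dy}\left[\frac{y^3}{\pi^2}\iint\frac{\lambda_0^2\,b}{1+2y\lambda_0}\right],\qquad
0\le r_-\le\frac{3c^3y^2}{8\pi}\int_0^\infty\tau\,\Xi\,dx .
$$

We first bound $r_-$. We use Eq. (A8) and $\int_0^\infty\tau\,(x+n)^{-2}dx=\eta n^{-2}\ln(1+n/\eta)$. Let $Z=\sum_{n\ge1}\beta_n/n^2=\pi^2/6-2\ln^22$. Concavity of the logarithm gives

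$$
r_-\le\frac{c^3y^2\eta Z}{2\pi}\ln\Big(1+\frac{2\ln2}{Z\eta}\Big)\le0.016\,y^3\ln\Big(1+\frac{0.9}y\Big). \tag{B3}
$$

Next we evaluate $J$. With $\varepsilon^2=x^2+2cyx$ we have $G_0/(1+2cyG_0)=x/(\varepsilon^2+\omega^2)$, so

$$
\int d\omega\,\frac{G_0^2G_n}{1+2cyG_0}=\frac\pi{2cy}\left[\frac1{2x+n}-\frac{x}{\varepsilon(\varepsilon+x+n)}\right].
$$

Substitute $\xi=2x$ in the first term and $\xi=x+\varepsilon$ in the second. In the latter, $x=\xi^2/[2(\xi+cy)]$ and $dx/\varepsilon=d\xi/(\xi+cy)$. The two upper limits differ by a bounded amount, which does not contribute as they go to infinity. Thus

$$
\iint\frac{G_0^2G_n}{1+2cyG_0}=\frac\pi4\int_0^\infty\frac{(2\xi+cy)\,d\xi}{(\xi+n)(\xi+cy)^2}.
$$

Inserting Eq. (A2), differentiating, and putting $\xi=cyv$ gives

$$
J=\frac{c^3y^2}{4\pi}\sum_{j\ge1}\frac{\alpha_j}j\,Y\Big(\frac{cy}{2j}\Big),\qquad
Y(\zeta)=\int_0^\infty\frac{3v^2+3v+1}{(v+1)^3}\,\frac{dv}{1+\zeta v}.
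$$

Adding and subtracting $3/v$ in the first factor yields the identity

$$
Y(\zeta)=-3\ln\zeta-\frac52+\int_0^\infty\frac{6v^2+8v+3}{(v+1)^3}\,\frac{\zeta\,dv}{1+\zeta v}.
$$

The first factor of the last integrand lies between $0$ and $6/(v+1)$. The integral therefore lies between $0$ and $6R(\zeta)$. Since $R$ is increasing,

$$
J=\frac{c^3y^2}{2\pi}\Big[3\ell\ln\frac2{cy}-\frac52\ell+\frac32S_1\Big]+r_+,\qquad
0\le r_+\le\frac{3\ell c^3}{\pi}y^2R\Big(\frac{cy}2\Big). \tag{B4}
$$

These estimates prove that the integral in Eq. (6) converges absolutely. Equations (B2) and (B4) combine to

$$
\mu-\mu_{2d}=\frac{c^3y^2}{2\pi}\Big[3\ell\ln\frac2{cy}-4\ell+\frac32S_1+\frac34S_2\Big]+r_+-r_- .
$$

This is Eq. (14), and the bounds on $r_\pm$ give Eq. (15).

## Appendix C: Harmonic confinement – convergence of the expansion

We split the integral in Eq. (7) at $r=1/2$.

**Outer region.** Here ${\rm Tr}K^3=\Delta_3+\lambda_0^3+3\lambda_0^2b$ is integrable. For $\Delta_3$ this follows from Eq. (A8), and the other two terms are $O(r^{-3})$. Moreover $\lambda_0\le\|K\|\le2/\sqrt\pi$. The Taylor series of $\Phi$ can therefore be integrated term by term for $|y|<\sqrt\pi/4$. This region contributes an analytic function.

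**Inner region.** The determinant formula for a rank-one perturbation gives $\det(1+2yK)=(1+2yG_0\gamma)\det(1+2yK')$. The integrand of Eq. (7) becomes

$$
{\rm Tr}\,\Phi(2yK')+4y^2\lambda_0b+\ln(1+2yG_0\gamma)-\ln(1+2ycG_0), \tag{C1}
$$

with $G_0=\cos\theta/r$ and measure $r\,dr\,d\theta$. The trace of $K'$ is bounded in this region, so the first two terms integrate to analytic functions of $y$.

For $n\ge1$,

$$
G_n=\frac12\Big[\frac1{n+r{\rm e}^{i\theta}}+\frac1{n+r{\rm e}^{-i\theta}}\Big]
$$

is analytic in complex $r$ and bounded by 4 for $|r|\le3/4$. The Neumann series shows that $\gamma$ is jointly analytic for such $r$ and small $y$. It also gives $\gamma=c+O(y)$, uniformly in $r$ and $\theta$.

By Rouché's theorem, $r+2y\gamma\cos\theta$ has exactly one zero $r=-\rho$ in that disk when $y$ is small. The zero is simple, so it is analytic in $y$, and it satisfies the second equation in (11). The quotient

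$$
V=\frac{r+2y\gamma\cos\theta}{r+\rho}
$$

is analytic. It equals $1+O(y)$ on $|r|=3/4$, and hence inside by the maximum principle. The third term of Eq. (C1) is $\ln V+\ln(1+\rho/r)$, and $\ln V$ integrates to an analytic function. Finally,

$$
\int_0^{1/2}r\ln\Big(1+\frac\rho r\Big)dr=\frac{\rho^2}2\ln(2\rho)+\frac{1-4\rho^2}8\ln(1+2\rho)+\frac\rho4 .
$$

Here $\ln\rho=\ln y+\ln\cos\theta+\ln2\gamma$. The last term is analytic and the second is integrable in $\theta$. The only nonanalytic contribution to $e$ from the third term of Eq. (C1) is therefore $L(y)\ln y$.

The fourth term is treated in the same way, with $\rho=2yc\cos\theta$. Its logarithm cancels that of $e_{2d}$. This proves Eqs. (10) and (11).

To iterate Eq. (11), use $G_{2j}=1/2j-r\cos\theta/4j^2+O(r^2)$, and use Eq. (A1) at $q_3=0$ for $\langle W|K'^2|W\rangle$. At $r=-\rho$,

$$
\frac\gamma c=1-2\ell cy+c^2y^2\big(T_1-T_2\cos^2\theta\big)+O(y^3),
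$$

$$
T_1=\sum_{j,k\ge1}\binom{j+k}{j}\frac{\alpha_{j+k}}{jk}\simeq0.06809,\qquad
T_2=\sum_{j\ge1}\frac{\alpha_j}{j^2}\simeq0.13148 .
$$

Integration over $\theta$ gives

$$
L=\frac{y^2}{16\pi^2}\Big[1-4\ell cy+\Big(4\ell^2+2T_1-\frac32T_2\Big)c^2y^2+\dots\Big].
$$

The coefficient of $\ln y$ in $\mu$ is $L'$. Its second term reproduces $A$ independently of Appendix B, and its third is $-1.69\times10^{-4}y^3$.

## Appendix D: Harmonic confinement – gradient expansion

We recall how the correction of Ref. [10] arises, in order to apply it to Eq. (1) and compare it with Eq. (17). Put $M=yW$ and $U=(z^2-1)/2$. To first order in $U$ and second order in gradients, dimensional analysis gives

$$
e\simeq\int dz\left[\frac{8M^{5/2}}{15\pi^2}+\frac{UM^{3/2}}{3\pi^2}+a_2\frac{M'^2}{\sqrt M}\right]. \tag{D1}
$$

The coefficient of $U$ is the depletion of a uniform gas.

To find $a_2$, perturb a uniform $M$. Let $\mathcal G_{\bf k}=\epsilon/(\epsilon^2+2M\epsilon+\omega^2)$, with $\epsilon=k^2/2$. The second-order energy is $-|\delta M_{\bf q}|^2\int d^3k\,d\omega\,(2\pi)^{-4}\,\mathcal G_{\bf k}\mathcal G_{{\bf k}+{\bf q}}$. Its $q^2$ term gives

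$$
a_2=\frac{\sqrt M}{6}\int\frac{d^3k\,d\omega}{(2\pi)^4}k^2(\partial_\epsilon\mathcal G)^2
=\frac1{96\pi^2}\int_0^1dt\,\big[1-2(1-t^2)+5(1-t^2)^2\big]=\frac7{288\pi^2},
$$

where $t=(1+k^2/4M)^{-1/2}$.

Since $U=(\sqrt M)''/(2\sqrt M)$, integration by parts gives $\int UM^{3/2}=-\frac14\int M'^2/\sqrt M$. The last two terms of Eq. (D1) add up to

$$
-\frac{17}{288\pi^2}\int\frac{M'^2}{\sqrt M}\,dz=-\frac{17}{216\,\pi^{9/4}}\sqrt{\frac23}\;y^{3/2}.
$$

The variation of the left side is the gradient term in Eq. (2) of Ref. [10]. Differentiating the right side with respect to $y$ gives the second term of Eq. (16).

Equation (17) corresponds to $U=z^2/2$ and $a_2=0$, which replaces $-17$ by $+12$.

## Appendix E: Harmonic waveguide

With two confined directions, the Gaussian traces are the squares of those in Appendix A. Then $c=1/2\pi$, $cy=2\kappa$, $\alpha_j=4^{-j}$, and $d_{jk}$ becomes $\tilde d_{jk}$. The measure $dx/2\pi$ becomes $dx/(\pi\sqrt{2x})$.

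Equation (A7) holds with $\frac43\beta_n$ replaced by $\frac{16}9$ and with exponent $n+1$ in $P_n$. Hence $0\le\Xi\le{\rm const}/(1+x)$.

The terms $\kappa^{3/2}$ and $\kappa^2$ play the role of $e_{2d}$. Equation (B1) holds with $\eta=4y/\pi$. After integration over $y$, it shows that the rest of the energy is

$$
\frac{\sqrt2\,y^3}{\pi^2}\iint\frac1{\sqrt x}\left[\frac{\lambda_0^2\,b}{1+2y\lambda_0}+\frac{\Delta_3}3\right]+O(y^{7/2}), \tag{E1}
$$

because $\int x^{-1/2}\tau\,\Xi\,dx=O(\sqrt y)$.

Write $b=b_0+(b-b_0)$, where $b_0=\frac c2\ln\frac43$ is the value at $x=\omega=0$. Using

$$
\iint \frac{1}{\sqrt x}\,\frac{G_0^2}{1+2cyG_0}=\frac{2\pi}{\sqrt{2cy}},
$$

the $b_0$ part equals $\frac{4\sqrt2}\pi\ln\frac43\,\kappa^{5/2}$, as in Ref. [7].

For the other part, $|b-b_0|\le{\rm const}\cdot\min(1,x+\omega^2)$, so $\int d\omega\,\lambda_0^2|b-b_0|\le{\rm const}/(1+x)$. Dropping the denominator changes the integrand by a fraction at most $\min(1,2cy/x)$, which again costs $O(y^{7/2})$. Equations (A5) and (A6) now give

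$$
B_{1d}=\frac{\sqrt2}\pi\int_0^\infty\frac{dx}{\sqrt x}\left[\sum_{j,k\ge1}\frac{\tilde d_{jk}}{(x+j)(x+k)}-\sum_{j\ge1}\frac{2\cdot4^{-j}}{j(x+j)}\right],
$$

which is Eq. (18).

In the decomposition (A7), the terms $n=0,1,2$ of the double sum in Eq. (18) are $0.0435$, $0.5534$ and $0.1990$. With $\bar n=n+\frac14$, the later terms behave as

$$
\frac{1}{\sqrt3\,\bar n^{3/2}}\Big[1+\frac5{16\bar n}+\frac{221}{2048\bar n^2}+\dots\Big]
$$

and add up to $0.721$. The single sum in Eq. (18) is $0.2757$. Hence $B_{1d}\simeq1.366$.
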